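\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbf T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sW}{\mathsf W}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Sym}{Sym}
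\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\title{Wall-crossing for spiked instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Arbesfeld--Kool--Lim that stable and co-stable spiked instantons have the same gauge origami partition function, and we refine it in two directions. We construct a canonical isomorphism between the cohomology groups of the twisted virtual structure sheaves of the two moduli spaces. We also show that their elliptic genera agree. The latter follows from a general formula, free of stability conditions, for the elliptic genus of the zero locus of an isotropic section in an anomaly-free linear quotient by a connected reductive group.
\end{abstract}

\maketitle

\section{Introduction}

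\subsection{Overview}
Nekrasov's \emph{spiked instantons} \cite{Nek2,Nek3} extend the ADHM construction from one plane to the six coordinate planes of $\C^4$. Arbesfeld--Kool--Lim \cite{AKL} realised their moduli space as the zero locus of an isotropic section, and used the virtual classes of Oh--Thomas \cite{OT} to define the \emph{gauge origami partition function} geometrically. The construction admits two stability conditions, and it is conjectured in \cite[Sec.~2.7.4]{AKL} that both give the same answer. For a single plane the moduli spaces are smooth, and the equality is a theorem of Ohkawa \cite{Ohk} in cohomology and of Arbesfeld--Kool--Laarakker \cite{AKLa} in $K$-theory.

\smallbreak
In this paper we obtain:
\begin{itemize}
\item a proof of the conjecture for all ranks, together with its elliptic refinement, see Section~\ref{sec:pf},
\item a lift of the conjecture to a canonical isomorphism of cohomology groups, see Section~\ref{sec:coh},
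\item the absence of wall-crossing for the elliptic genus of anomaly-free isotropic zero loci, for any connected reductive gauge group, see Section~\ref{sec:chamber}.
\end{itemize}
Precise statements follow.

\subsection{The moduli spaces}
Let $A=\{a<b\}$ run over the six two-element subsets of $\{1,2,3,4\}$, with complement $\bar A$. Fix ranks $\vec r=(r_A)$ and $n\geq 0$, and set $W_A=\C^{r_A}$ and $V=\C^n$. A spiked instanton consists of maps $B_1,\dots,B_4\in\End(V)$, $I_A\colon W_A\to V$ and $J_A\colon V\to W_A$ such that
\begin{equation}\label{eq:adhm}
[B_a,B_b]+I_AJ_A=0,\qquad J_{\bar A}I_A=0,\qquad B_cI_A=0,\qquad J_AB_c=0\qquad (c\in\bar A).
\end{equation}
It is \emph{stable} if the images of the $I_A$ generate $V$ under the $B_a$, and \emph{co-stable} if no non-zero $B$-invariant subspace is killed by all the $J_A$. Denote by $M_n^+$ and $M_n^-$ the corresponding quotients by $\GL(V)$. They are in general singular and non-compact, and they are acted on by the torus
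\[
\TT=\{t_1t_2t_3t_4=1\}\times(\C^*)^{r},\qquad r=\textstyle\sum_Ar_A.
\]
We write $w_{A,\alpha}$ for the coordinates of the second factor, and $t_A=t_at_b$.

The left-hand sides of \eqref{eq:adhm} form an isotropic section of an orthogonal bundle $E$ on a smooth ambient space $N_n^\pm\supset M_n^\pm$. Clifford multiplication by this section gives a $\Z/2$-graded complex $\cK$, whose class in $K$-theory is the twisted virtual structure sheaf $\widehat\cO^{\vir}$. We always use the same orientation of $E$ on both sides of the wall.

\subsection{Partition functions}
With $T^{\vir}=T_N+T_N^*-E$, the \emph{elliptic genus} of $M=M_n^\pm$ is
\begin{equation}\label{eq:ell}
\Ell(M)=\chi\Big(M,\widehat\cO^{\vir}\otimes\bigotimes_{k\geq1}\Sym_{p^k}T^{\vir}\Big),
\end{equation}
defined by $\TT$-localisation, cf.~\cite{Boj,FMR}. We set
\[
\mathsf Z^\pm_{\vec r}(q,p)=\frac1{\Ell(M_0^\pm)}\sum_{n\geq0}q^n\Ell(M_n^\pm).
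\]
At $p=0$ these are the $K$-theoretic partition functions of \cite{AKL}.

\begin{theorem}[Theorem~\ref{thm:origami}]\label{intro:A}
For all $\vec r$ we have $\mathsf Z^+_{\vec r}(q,p)=\mathsf Z^-_{\vec r}(q,p)$. Moreover, $\mathsf Z^+_{\vec r}(q,p)$ is invariant under the simultaneous substitution $w_{A,\alpha}\mapsto t_Aw_{A,\alpha}^{-1}$.
\end{theorem}

The case $p=0$ is the conjecture of Arbesfeld--Kool--Lim.

\subsubsection{Arbitrary gauge groups}
Theorem~\ref{intro:A} is an instance of a general phenomenon. Let $R$ and $E$ be representations of $G\times\TT$, where $G$ is connected reductive, $\TT$ is a torus and $E$ is orthogonal. Let $s\colon R\to E$ be an equivariant isotropic polynomial map. For a character $\theta$ of $G$, write $M^\theta$ for the GIT quotient of the zero locus $Z(s)$. We impose three conditions, stated in Sections~\ref{sec:iso} and~\ref{sec:anomaly}: there are no trivial weights \textup{(A1)}, the torus fixed locus of the affine quotient is finite \textup{(A2)}, and the gauge anomaly vanishes \textup{(A3)}.

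\begin{theorem}[Corollary~\ref{cor:chamber}]\label{intro:B}
Under these conditions, $\Ell(M^\theta)$ is the same for all characters $\theta$ such that $G$ acts freely on the $\theta$-semistable locus of $R$.
\end{theorem}

Nothing is assumed about the walls separating two such characters.

\subsection{Cohomology groups}
Both $M_n^+$ and $M_n^-$ are projective over the affine variety $Y$ of semisimple quiver representations. Hence the hypercohomology groups $\HH(N_n^\pm,\cK)$ are finitely generated $\Z/2$-graded $\C[Y]$-modules.

\begin{theorem}[Theorem~\ref{thm:coh}]\label{intro:C}
For all $\vec r$ and $n$ there is a canonical $\TT$-equivariant isomorphism of $\C[Y]$-modules
\[
\HH(N_n^+,\cK)\cong\HH(N_n^-,\cK).
\]
Both sides are identified, by restriction, with the same torsion submodule of the cohomology of $\cK$ on the stack of all representations.
\end{theorem}

Taking Euler characteristics gives a second proof of the conjecture.

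\subsection{Strategy of the proofs}
We compare each semistable locus with the whole quotient stack, using the Kempf--Ness stratification and Teleman's description of local cohomology \cite{Tel,TW,HL}.

For Theorem~\ref{intro:B}, the integrand defining the elliptic genus is periodic under the cocharacter lattice. It has one expansion for each cell of a hyperplane arrangement on a compact torus, and each expansion has an index. The Kempf--Ness stratification relates the indices of adjacent cells. In the alternating sum over all cells the unstable strata cancel, and only $\Ell(M^\theta)$ is left. The sum itself does not involve $\theta$.

For Theorem~\ref{intro:C}, we show that the cohomology of a semistable locus is supported over the union of the six planes. An unstable representation, instead, splits off points that move freely in $\C^4$. Since the planes have codimension two, a depth argument separates the two kinds of contribution.

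\subsection{Earlier work}
That elliptic genera should not depend on the phase of a gauge theory goes back to Witten \cite{Wit}. Benini--Eager--Hori--Tachikawa \cite{BEHT} derive it from a Jeffrey--Kirwan residue formula, for projective pole arrangements. For spiked instantons this hypothesis fails when $n\geq4$, because the loop $B_1B_2B_3B_4$ has trivial weight. Liu \cite{Liu} proves invariance of elliptic genera for perfect obstruction theories across simple walls, and across general walls under conditions on auxiliary wall-crossings. A general wall-crossing formula for equivariant Oh--Thomas classes is established in \cite{BKLT}. We do not use it, and it does not concern individual cohomology groups.

The proof in \cite{AKLa} for one plane relies on mixed Hodge modules, which we do not need. Our alternating sum is a periodic analogue of the solution of the Harder--Narasimhan recursion \cite{Rei}. The splitting of the long exact sequences in Section~\ref{sec:coh} follows the pattern of Atiyah--Bott \cite{AB}.

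\section{Spinor complexes}

\subsection{Isotropic sections}\label{sec:iso}
We work over $\C$. Let $G$ be a connected reductive group with Lie algebra $\fg$, maximal torus $H$, Weyl group $\sW$ and cocharacter lattice $X_*$. Set $\fh_\Q=X_*\otimes\Q$. Let $\TT$ be a torus. We fix
\begin{itemize}
\item finite-dimensional representations $R$ and $E$ of $G\times\TT$,
\item an invariant non-degenerate quadratic form $Q$ on $E$,
\item an equivariant polynomial map $s\colon R\to E$ with $Q(s)=0$.
\end{itemize}
Let $Y=R/\!\!/G$ be the affine quotient and $Y_s\subset Y$ the image of $Z(s)$. We assume throughout:
\begin{enumerate}
\item[(A1)] the trivial character of $H\times\TT$ is not a weight of $R$ or of $E$,
\item[(A2)] $Y_s$ has finitely many $\TT$-fixed points.
\end{enumerate}
By (A1) we can fix an $H\times\TT$-stable isotropic subspace $\Lambda\subset E$ with $E\cong\Lambda\oplus\Lambda^*$. It orients $E$.

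For a weight $y$ set $[y]=y^{1/2}-y^{-1/2}$, and extend $[\,\cdot\,]$ multiplicatively to sums of weights. We pass to connected finite covers of our groups whenever square roots or spin representations require it, and we take invariants under these covers. The spinor module
\[
S(E)=\textstyle\bigwedge^\bullet\Lambda^*\otimes(\det\Lambda)^{1/2}
\]
is then a $\Z/2$-graded representation of $G\times\TT$, with supercharacter $[\Lambda]$. Following \cite{PV}, Clifford multiplication by $s$ makes
\[
\cK=\cO_R\otimes S(E)\otimes(\det R)^{-1/2}
\]
an equivariant $\Z/2$-graded complex, which is exact away from $Z(s)$. The derived functors used below have finite cohomological dimension, so they apply to such complexes.

\begin{lemma}\label{lem:luna}
Let $\Gamma\subset H$ be a closed subgroup and $G_\Gamma$ the identity component of its centraliser. Then $R^\Gamma/\!\!/G_\Gamma\to Y$ is finite. If $\Gamma$ is finite and $\theta$ is a character of $G$, every point of $R^\Gamma$ that is $\theta$-semistable for $G_\Gamma$ is $\theta$-semistable for $G$.
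\end{lemma}

\begin{proof}
The first claim is Luna's theorem \cite{Luna}, since $G_\Gamma$ has finite index in the normaliser of $\Gamma$. For the second, replace $\theta$ by a multiple that is trivial on $\Gamma$. A point $v$ is unstable exactly when the line $\{v\}\times\C$ is contracted in the affine quotient of $R\oplus\C_{-\theta}$. Now apply the first claim to this representation.
\end{proof}

In particular $(G_\Gamma,R^\Gamma,E^\Gamma,s|_{R^\Gamma})$ again satisfies (A1) and (A2). We orient $E^\Gamma$ by $\Lambda^\Gamma$.

\subsection{Indices}
Let $\theta$ be a rational character of $G$, with semistable locus $R^{\sst}(\theta)$, so that $R^{\sst}(0)=R$. Let $\cV$ be a representation of $G\times\TT$. As $R^{\sst}(\theta)/\!\!/G$ is projective over $Y$, the $\C[Y]$-module
\[
\HH\big(R^{\sst}(\theta),\cK\otimes\cV\big)^G
\]
is finitely generated. It is $\TT$-equivariant and supported on $Y_s$. By (A2) and Thomason's localisation theorem \cite{Tho}, such modules have an Euler characteristic, which is a rational function on a cover of $\TT$. It is additive in exact sequences and compatible with proper pushforward. We denote by $\ind_R^\theta(\cV)$ the Euler characteristic of the even part minus that of the odd part. We extend $\ind_R^\theta$ linearly to series in $p$ whose coefficients are virtual representations.

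Suppose that $G$ acts freely on $R^{\sst}(\theta)$ and that $\cK$ descends to $N^\theta=R^{\sst}(\theta)/G$. We take its class as the definition of $\widehat\cO^{\vir}$ on the zero locus $M^\theta\subset N^\theta$. When $\Lambda$ is $G$-stable and $\det\Lambda$ has a square root, as for spiked instantons, this is the class of Oh--Thomas by \cite{OS} and \cite[Prop.~3.5]{KR}. A universal sign in the orientation conventions plays no role below.

\subsection{Kempf--Ness strata}
Identify $\fh_\Q$ with its dual by a $\sW$-invariant inner product. For $\lambda\in\fh_\Q$, denote by subscripts $0,+,-$ the parts of a representation on which $\lambda$ has zero, positive and negative weights. Let $G_0\subset P$ be the Levi and parabolic subgroups with Lie algebras $\fg_0$ and $\fg_0\oplus\fg_+$. Let $C_\lambda\subset R_0$ be the semistable locus for $G_0$ and the character $\theta+\lambda$.

We use the Kempf--Ness stratification in the following form \cite{Kir,Hos}. Finitely many $C_\lambda$ are non-empty, and $R$ is the disjoint union of the smooth locally closed subvarieties
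\[
\Sigma_\lambda\cong G\times_P(C_\lambda\times R_+),\qquad\lambda\in\fh_\Q/\sW.
\]
They can be ordered so that all initial unions are open, and $\Sigma_0=R^{\sst}(\theta)$.

The normal bundle of $\Sigma_\lambda$ restricts on $C_\lambda$ to the cokernel $\cN$ of an injective bundle map $\fg_-\to R_-$. Let $c$ be its rank, let $\cK_0$ be the spinor complex of $(G_0,R_0,E_0)$, and set
\[
D_\lambda=S(E_+\oplus E_-)\otimes\det(R_+\oplus R_-)^{-1/2}\otimes\det\cN.
\]
The next lemma is the argument of \cite{Tel}, applied to the complex $\cK$.

\begin{lemma}\label{lem:local}
The local cohomology $R\Gamma_{\Sigma_\lambda}(\cK\otimes\cV)^G$ has a finite $\TT$-equivariant $\C[Y]$-linear filtration with graded pieces
\[
R\Gamma\Big(C_\lambda,\ \cK_0\otimes\cV\otimes D_\lambda\otimes\Sym^i\cN\otimes\Sym^jR_+^*\otimes\textstyle\bigwedge^k\fg_+^*\Big)^{G_0}[-c-k],\qquad i,j,k\geq0.
\]
\end{lemma}

\begin{proof}
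The local cohomology sheaf of $\cO$ along $\Sigma_\lambda$ sits in degree $c$. Filter it by the order of poles. The graded pieces are the symmetric powers of the normal bundle, twisted by its determinant.

Next, $G$-equivariant cohomology on $\Sigma_\lambda$ is $P$-equivariant cohomology on $C_\lambda\times R_+$. The latter is computed by the $G_0$-invariants of the Chevalley--Eilenberg complex of $\fg_+$. Filter by cochain degree, and then by powers of the ideal of $C_\lambda$ in $C_\lambda\times R_+$. The differential of $\cK$ is equivariant and $\cO$-linear, so it respects these filtrations. Since $s(R_0)\subset E_0$, we have an identity of complexes
\[
\cK|_{R_0}=\cK_0\otimes S(E_+\oplus E_-)\otimes\det(R_+\oplus R_-)^{-1/2}.
\]
This gives the stated pieces.

Finally, $\lambda$ is central in $G_0$ and acts trivially on $C_\lambda$ and $\cK_0$. It has negative weights on $\cN$, $R_+^*$ and $\fg_+^*$. Hence the filtrations are finite on $G_0$-invariants.
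\end{proof}

Let $\Phi$ be the multiset consisting of the weights of $\Lambda$ and the roots of $G$, both with sign $\varepsilon_\rho=1$, and of the weights of $R$, with sign $\varepsilon_\rho=-1$. Define
\[
\Theta_\lambda=\prod_{\rho\in\Phi,\ \langle\rho,\lambda\rangle\neq0}[\rho]^{\varepsilon_\rho},
\]
expanded as a series of monomials whose $\lambda$-weights tend to $-\infty$.

\begin{prop}\label{prop:KN}
For every virtual representation $\cV$ we have
\[
\ind_R^0(\cV)=\sum_{\lambda\in\fh_\Q/\sW}\ind_{R_0}^{\theta+\lambda}(\cV\cdot\Theta_\lambda).
\]
\end{prop}

\begin{proof}
Use the long exact sequences of local cohomology and Lemma~\ref{lem:local}. The graded pieces are finitely generated over $\C[Y]$ by Lemma~\ref{lem:luna}. In $K$-theory $\cN=R_--\fg_-$, and $-\rho/(1-\rho)=1/(1-\rho^{-1})$. Therefore the signed sum over $i,j,k$ of the coefficients of $\cK_0\otimes\cV$ is the required expansion of
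\[
[\Lambda_+\oplus\Lambda_-]\cdot\det(R_+\oplus R_-)^{-1/2}\cdot
\frac{\prod_{\alpha\in\fg_+\oplus\fg_-}(1-\alpha^{-1})}{\prod_{\rho\in R_+\oplus R_-}(1-\rho^{-1})}.
\]
The roots come in opposite pairs, so this is $\Theta_\lambda$.
\end{proof}

\section{The elliptic genus}

\subsection{Anomalies}\label{sec:anomaly}
Set
\[
\vartheta(y)=[y]\prod_{k\geq1}(1-p^ky)(1-p^ky^{-1}),\qquad
\Psi(x)=\prod_{\rho\in\Phi}\vartheta(\rho(x))^{\varepsilon_\rho},
\]
where $x$ lies in a cover of $H\times\TT$. Recall that
\begin{equation}\label{eq:quasi}
\vartheta(p^ky)=(-1)^kp^{-k^2/2}y^{-k}\vartheta(y),\qquad k\in\Z.
\end{equation}
In this section we also assume that the gauge anomaly vanishes:
\begin{enumerate}
\item[(A3)] $\sum_{\rho\in\Phi}\varepsilon_\rho\langle\rho,\xi\rangle\langle\rho,\eta\rangle=0$ for all $\xi\in\operatorname{Lie}H$ and $\eta\in\operatorname{Lie}(H\times\TT)$.
\end{enumerate}

\begin{lemma}\label{lem:periodic}
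The function $\Psi$ is $\sW$-invariant, and $\Psi(p^\mu x)=\Psi(x)$ for all $\mu\in X_*$. Moreover $G$ itself acts on $\cK$.
\end{lemma}

\begin{proof}
The supercharacter $[\Lambda]$ is $\sW$-invariant, and $\vartheta(\Lambda)/[\Lambda]$ depends only on the weights of $E$. The other factors of $\Psi$ are clearly invariant. Taking $\xi=\eta=\mu$ in (A3) shows that $\sum\varepsilon_\rho\langle\rho,\mu\rangle$ is even. Periodicity now follows from \eqref{eq:quasi} and (A3). The same parity statement shows that the weights of $S(E)\otimes(\det R)^{-1/2}$ are integral on $X_*$.
\end{proof}

For $\xi\in\fh_\Q$, let $(G_\xi,R_\xi,E_\xi)$ be the data fixed by $\exp(2\pi i\xi)\in H$, as in Lemma~\ref{lem:luna}. Their weights are those with $\langle\rho,\xi\rangle\in\Z$. Let $\sW_\xi$ be the Weyl group of $G_\xi$, and define
\begin{equation}\label{eq:psixi}
\Psi_\xi(x)=\Psi(p^\xi x)\Big/\prod_{\rho\in\Phi,\ \langle\rho,\xi\rangle\in\Z}[\rho(x)]^{\varepsilon_\rho}.
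\end{equation}
By \eqref{eq:quasi}, this is a signed monomial times a product of factors $(1-\mathsf m)^{\pm1}$, where each $\mathsf m$ is a monomial of positive degree in $p$. We expand the inverses as geometric series. Thus $\Psi_\xi$ is a Laurent series in a root of $p$, whose coefficients are Laurent polynomials in $x^{1/2}$.

\begin{lemma}
The coefficients of $\Psi_\xi$ are virtual characters of a cover of $G_\xi\times\TT$.
\end{lemma}

\begin{proof}
For $w\in\sW_\xi$ we have $w\xi-\xi\in X_*$. Hence the numerator of \eqref{eq:psixi} is $\sW_\xi$-invariant by Lemma~\ref{lem:periodic}. The denominator is invariant as well. Modulo characters of $H\times\TT$, every monomial in $\Psi_\xi$ is a weight of the representation $S(E_\xi^\perp)\otimes\det(R/R_\xi)^{-1/2}$. So it is integral on the coroots of $G_\xi$.
\end{proof}

If $G$ acts freely on $R^{\sst}(\theta)$, then $T_{N^\theta}=R-\fg$, and \eqref{eq:ell} reads
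\begin{equation}\label{eq:ellind}
\Ell(M^\theta)=\prod_{k\geq1}(1-p^k)^{2\dim H}\cdot\ind_R^\theta(\Psi_0).
\end{equation}

\subsection{Cells}
Assume that the weights of $R$ span $\fh_\Q^*$. The hyperplanes $\langle\rho,\xi\rangle=k$, for $k\in\Z$ and $\rho\in\Phi$ non-trivial on $H$, cut $\fh_\Q\otimes\mathbb R$ into relatively open bounded polytopes, which we call \emph{cells}. There are finitely many cells modulo $X_*$, and each point of $X_*$ is a cell.

Let $F$ be a cell and $\fa_F$ the linear subspace parallel to it. The data $(G_\xi,R_\xi,E_\xi)$ are the same for all rational $\xi\in F$. The subtorus spanned by $\fa_F$ is central in $G_\xi$ and acts trivially on $R_\xi$ and $E_\xi$. Hence $\ind_{R_\xi}$ only sees the monomials that are trivial on $\fa_F$.

Let $\theta_F$ be the orthogonal projection of $\theta$ to $\fa_F$. For rational $\xi\in F$ we set
\[
\mathsf i(F)=|\sW_\xi|\cdot\ind^0_{R_\xi}(\Psi_\xi),\qquad
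\mathsf j(F)=|\sW_\xi|\cdot\ind^{\theta-\theta_F}_{R_\xi}(\Psi_\xi).
\]
Note that $\mathsf i(F)$ does not involve $\theta$.

\begin{lemma}\label{lem:cells}
The series $\mathsf i(F)$ and $\mathsf j(F)$ do not depend on $\xi\in F$, and are invariant under translation of $F$ by $X_*$.
\end{lemma}

\begin{proof}
Let $\xi,\xi'\in F$. The substitution $x\mapsto p^{\xi'-\xi}x$ takes the product defining $\Psi_\xi$ to the one defining $\Psi_{\xi'}$, and each monomial $\mathsf m$ keeps a positive degree in $p$. So it identifies the two expansions term by term. As $\xi'-\xi\in\fa_F$, it fixes the monomials that are trivial on $\fa_F$. The second claim follows from Lemma~\ref{lem:periodic}.
\end{proof}

Write $F\prec F'$ if $\xi+\epsilon\,\theta_{F'}\in F'$ for $\xi\in F$ and all small $\epsilon>0$. In this case $F$ is a face of $F'$, possibly equal to it.

\begin{prop}\label{prop:rec}
For every cell $F$ we have $\mathsf i(F)=\sum_{F\prec F'}\mathsf j(F')$.
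\end{prop}

\begin{proof}
Fix a rational $\xi\in F$, and apply Proposition~\ref{prop:KN} for the group $G_\xi$ to each coefficient of $\Psi_\xi$. Given $\lambda\in\fh_\Q$, let $\xi'=\xi-\epsilon\lambda$ for a small rational $\epsilon>0$, and let $F'$ be the cell of $\xi'$. The part of $(G_\xi,R_\xi,E_\xi)$ fixed by $\lambda$ is $(G_{\xi'},R_{\xi'},E_{\xi'})$, and $\lambda\in\fa_{F'}$.

The substitution $x\mapsto p^{-\epsilon\lambda}x$ gives positive degree in $p$ to the monomials in which the factors of $\Theta_\lambda$ are expanded. It preserves the positivity of the monomials $\mathsf m$ in $\Psi_\xi$. So it takes $\Psi_\xi\Theta_\lambda$ to $\Psi_{\xi'}$ term by term, and it fixes the monomials that are trivial on $\fa_{F'}$. The term indexed by $\lambda$ is therefore
\[
\ind_{R_{\xi'}}^{\theta+\lambda}(\Psi_{\xi'}).
\]
The subtorus spanned by $\fa_{F'}$ acts trivially on $R_{\xi'}$. Hence the semistable locus is empty unless $\theta+\lambda$ vanishes on $\fa_{F'}$, that is, unless $\lambda=-\theta_{F'}$. Such $\lambda$ are in bijection with the cells $F'\succ F$.

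Finally, the stabiliser of $\lambda$ in $\sW_\xi$ is $\sW_{\xi'}$. Multiplying by $|\sW_\xi|$ thus turns the sum over orbits into the sum over all $\lambda$, each weighted by $|\sW_{\xi'}|$.
\end{proof}

\subsection{Chamber independence}\label{sec:chamber}

\begin{theorem}\label{thm:cells}
Assume \textup{(A1)--(A3)} and that the weights of $R$ span $\fh_\Q^*$. If $G$ acts freely on $R^{\sst}(\theta)$, then
\[
\Ell(M^\theta)=\frac{\prod_{k\geq1}(1-p^k)^{2\dim H}}{|\sW|}\sum_{F\bmod X_*}(-1)^{\dim F}\,\mathsf i(F).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cells} and Proposition~\ref{prop:rec},
\[
\sum_{F\bmod X_*}(-1)^{\dim F}\mathsf i(F)=\sum_{F'\bmod X_*}\mathsf j(F')\sum_{F\prec F'}(-1)^{\dim F}.
\]
The inner sum is the compactly supported Euler characteristic of
\[
\Omega=\{\xi\in\overline{F'}\mid\xi+\epsilon\,\theta_{F'}\in F'\text{ for all small }\epsilon>0\}.
\]
Suppose that $\theta_{F'}\neq0$. Every line with direction $\theta_{F'}$ meets $\Omega$ in the empty set or in a half-open segment. Both have Euler characteristic zero, so the inner sum vanishes.

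Suppose that $\theta_{F'}=0$. Then $\mathsf j(F')=|\sW_\xi|\ind^\theta_{R_\xi}(\Psi_\xi)$ for any rational $\xi\in F'$. Unless $F'$ is a point of $X_*$, we can choose $\xi\notin X_*$. The element $\exp(2\pi i\xi)$ is then non-trivial, so it fixes no point of $R^{\sst}(\theta)$. By Lemma~\ref{lem:luna} the $\theta$-semistable locus of $R_\xi$ is empty, and $\mathsf j(F')=0$.

Only the cell $\{0\}$ is left. It contributes $|\sW|\ind_R^\theta(\Psi_0)$, and we conclude by \eqref{eq:ellind}.
\end{proof}

\begin{corollary}\label{cor:chamber}
Assume \textup{(A1)--(A3)}. If $G$ acts freely on $R^{\sst}(\theta)$ and on $R^{\sst}(\theta')$, then $\Ell(M^\theta)=\Ell(M^{\theta'})$.
\end{corollary}

\begin{proof}
If the weights of $R$ span $\fh_\Q^*$, apply Theorem~\ref{thm:cells}. Otherwise a non-trivial subtorus acts trivially on $R$, and both semistable loci are empty.
\end{proof}

\section{Spiked instantons}

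\subsection{Quiver model}\label{sec:quiver}
We recall the model of \cite{AKL}. Take $G=\GL(V)$, and let $R$ be the space of all tuples $(B_a,I_A,J_A)$. With $W_A=\sum_\alpha w_{A,\alpha}$, its character is
\[
R=\sum_at_a^{-1}VV^*+\sum_A\big(W_A^*V+t_A^{-1}W_AV^*\big).
\]
The space $E$ is the target of the map $s$ with components
\[
\mu_A=[B_a,B_b]+I_AJ_A,\qquad\nu_A=J_{\bar A}I_A,\qquad\mu_{A,c}=B_cI_A,\qquad\nu_{A,c}=J_AB_c\qquad(c\in\bar A).
\]
For $A=\{a<b\}$ and $\bar A=\{c<d\}$, let $\epsilon_A$ be the sign of the permutation $(a,b,c,d)$. The map $s$ is isotropic for
\[
Q=\sum_{A\not\ni4}\epsilon_A\big(\tr\mu_A\mu_{\bar A}-\tr\nu_A\nu_{\bar A}\big)-\sum_A\epsilon_A\tr\big(\nu_{A,c}\mu_{A,d}-\nu_{A,d}\mu_{A,c}\big).
\]
Let $\Lambda$ be spanned by the components $\mu_A,\nu_A$ with $4\notin A$ and by all the $\mu_{A,c}$. It is $G$-stable, with character
\[
\Lambda=\sum_{A\not\ni4}\big(t_A^{-1}VV^*+t_{\bar A}^{-1}W_A^*W_{\bar A}\big)+\sum_A\sum_{c\in\bar A}t_c^{-1}W_A^*V.
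\]
Changing the orientation multiplies the invariants of $M_n^+$ and $M_n^-$ by the same sign, so this choice is harmless. The stable and co-stable loci $U^\pm\subset R$ are the semistable loci for $\theta=\det^{\pm1}$. The group $G$ acts freely on both, and $N_n^\pm=U^\pm/G$.

\begin{lemma}\label{lem:hyp}
Conditions \textup{(A1)--(A3)} hold.
\end{lemma}

\begin{proof}
Condition (A1) is visible from the characters.

For (A2), recall that a point of $Y_s$ is a semisimple solution of \eqref{eq:adhm}, see \cite{LP}. It is the direct sum of a framed solution, which is both stable and co-stable, and of unframed simple solutions. In the latter the $B_a$ commute, so they are points of $\C^4$. Suppose that the point of $Y_s$ is $\TT$-fixed. Then these points lie at the origin, and the framed summand is $\TT$-fixed. The framing torus splits it into stable solutions having a single one-dimensional framing, say along $A$. In each of them $B_c$, for $c\in\bar A$, commutes with all the $B_a$ and kills $I_A$, so it vanishes. What remains is a stable ADHM datum of rank one, for which $J_A=0$ by \cite[Ch.~2]{Nak}. Co-stability now forces the framed summand to have dimension zero. Thus $Y_s^\TT=\{0\}$.

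For (A3), we show that the quadratic form $\sum\varepsilon_\rho\rho^2$ on $\operatorname{Lie}(H\times\TT)$ does not involve the coordinates $u_i$ of $\operatorname{Lie}H$. Let $e_a$ and $v_{A,\alpha}$ be the logarithms of $t_a$ and $w_{A,\alpha}$, and put $e_A=e_a+e_b$. An ordered pair $(i,j)$, with $z=u_i-u_j$, contributes
\[
z^2+\sum_{A\not\ni4}(z-e_A)^2-\sum_a(z-e_a)^2.
\]
This has degree at most one in $z$, and the linear terms of $(i,j)$ and $(j,i)$ cancel. A framing weight, with $z=u_i-v_{A,\alpha}$ and $\bar A=\{c,d\}$, contributes
\[
(z-e_c)^2+(z-e_d)^2-z^2-(z+e_A)^2.
\]
This is independent of $z$, because $e_c+e_d+e_A=0$. The remaining weights are trivial on $H$.
\end{proof}

\subsection{The partition function}\label{sec:pf}
Consider the \emph{transposition}
\begin{equation}\label{eq:transp}
(B_a,I_A,J_A)\mapsto(B_a^{\mathsf t},J_A^{\mathsf t},-I_A^{\mathsf t}).
\end{equation}
It exchanges $U^+$ and $U^-$. It is equivariant for the automorphism of $G\times\TT$ that acts by inverse transpose on $G$, fixes the $t_a$, and sends $w_{A,\alpha}$ to $t_Aw_{A,\alpha}^{-1}$. It intertwines $s$ with the isometry
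\[
(\mu_A,\nu_A,\mu_{A,c},\nu_{A,c})\mapsto(-\mu_A^{\mathsf t},-\nu_{\bar A}^{\mathsf t},\nu_{A,c}^{\mathsf t},-\mu_{A,c}^{\mathsf t})
\]
of $E$. The image of $\Lambda$ meets $\Lambda$ in codimension $2rn+\delta$, where $\delta=\sum_{A\not\ni4}r_Ar_{\bar A}$. Hence transposition preserves $\cK$, up to a shift of parity by $\delta$.

\begin{theorem}\label{thm:origami}
For all $\vec r$ and $n$ we have $\Ell(M_n^+)=\Ell(M_n^-)$. Moreover $\mathsf Z^+_{\vec r}(q,p)$ is invariant under $w_{A,\alpha}\mapsto t_Aw_{A,\alpha}^{-1}$.
\end{theorem}

\begin{proof}
The first claim is Corollary~\ref{cor:chamber} combined with Lemma~\ref{lem:hyp}. By transposition,
\[
\Ell(M_n^-)=(-1)^\delta\,\Ell(M_n^+)\big|_{w_{A,\alpha}\mapsto t_Aw_{A,\alpha}^{-1}}.
\]
The sign does not depend on $n$, so it cancels in the normalised series.
\end{proof}

\begin{remark}
The fixed points of $M_n^+$ are $r$-tuples of partitions $\boldsymbol\lambda$ of total size $n$. With the orientation of \cite[Thm.~1.1]{AKL}, the normalised contribution of $\boldsymbol\lambda$ at $p=0$ is $[-\mathsf v_{\boldsymbol\lambda}]$, where $\mathsf v_{\boldsymbol\lambda}$ is Nekrasov's character. The insertion in \eqref{eq:ell} replaces $[\,\cdot\,]$ by $\vartheta$. So Theorem~\ref{thm:origami} contains an explicit theta function identity: the finite sum $\sum_{|\boldsymbol\lambda|=n}\vartheta(-\mathsf v_{\boldsymbol\lambda})$ is invariant under $w_{A,\alpha}\mapsto t_Aw_{A,\alpha}^{-1}$.
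\end{remark}

\subsection{Cubic invariants}
The union of the six planes is cut out by the cubics $x_ax_bx_c$ with $a<b<c$. Let $L$ be their linear span. For $h\in L$, let $h(B)$ be the corresponding combination of the products $B_aB_bB_c$.

\begin{lemma}\label{lem:cubic}
For any solution of \eqref{eq:adhm} and any $h\in L$, the operator $h(B)$ vanishes on the $B$-invariant subspace generated by the images of the $I_A$.
\end{lemma}

\begin{proof}
For distinct $a,b,c$, the equations give $B_c[B_a,B_b]=0=[B_a,B_b]B_c$. Therefore a product of three or four distinct matrices does not depend on the order of its factors. Set $\Pi=B_aB_bB_c$. It follows that $\Pi$ commutes with the fourth matrix. We also have $B_a\Pi=B_a(B_bB_cB_a)=\Pi B_a$, and likewise for $B_b$ and $B_c$. Any $A$ omits one of $a,b,c$, and writing that factor last shows $\Pi I_A=0$.
\end{proof}

Let $\mathfrak m\subset\C[Y]$ be the ideal generated by the functions $\tr h(B)$ with $h\in L$. It is $\TT$-stable. By the proof of the lemma, its zero set in $Y_s$ is preserved by transposition. We will use the coprime elements
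\[
h_1=x_1x_2(x_3+x_4),\qquad h_2=x_3x_4(x_1+x_2)
\]
of $L$.

\subsection{Cohomology groups}\label{sec:coh}
For a $G$-invariant open set $U\subset R$, write $\HH(U)=\HH(U,\cK)^G$. In particular $\HH(U^\pm)=\HH(N_n^\pm,\cK)$.

Take $\theta=\det$ and the standard inner product. The Kempf--Ness strata are the loci $\Sigma_m$, for $0\leq m\leq n$, on which the subspace generated by the images of the $I_A$ has codimension $m$. The corresponding $\lambda$ has weight $0$ on $V_1$ and weight $-1$ on $V_2$, where $V=V_1\oplus V_2$ and $\dim V_2=m$. The locus $C_\lambda$ is the product of the stable locus for $V_1$ with $\End(V_2)^4$. Set
\[
U_m=\Sigma_0\cup\dots\cup\Sigma_m,\qquad\cQ_m=\HH_{\Sigma_m}(U_m,\cK)^G.
\]

\begin{prop}\label{prop:depth}
Let $1\leq m\leq n$.
\begin{enumerate}
\item[(i)] The function $f_m=\tr\bigwedge^mh_1(B)$ acts injectively on $\cQ_m$.
\item[(ii)] We have $H^0_{\mathfrak m}(\cQ_m)=H^1_{\mathfrak m}(\cQ_m)=0$.
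\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:local}. All weights of $\lambda$ on $R$, $E$ and $\fg$ lie in $\{-1,0,1\}$, and
\[
c=3m(n-m)+rm,\qquad\dim E_+=6m(n-m)+2rm=2c,\qquad\dim R_+=\dim R_-.
\]
So the top weight of $S(E_+\oplus E_-)$ is $c$, with multiplicity one, while $\det\cN$ has weight $-c$. Thus $D_\lambda$ has non-positive weights, and its weight zero part is a one-dimensional representation $\ell$. Only the piece $i=j=k=0$ of the filtration has invariants. Up to a shift of parity we get
\[
\cQ_m\cong\HH(C_\lambda,\cK_0\otimes\ell)^{G_0},
\]
where $\C[Y]$ acts by restriction of functions to $C_\lambda$.

Write $B_a|_{V_2}=x_a+B_a'$ with $x_a$ scalar and $B'_a$ traceless. This gives a splitting $C_\lambda=\C^4\times C'$. On $C_\lambda$ the section $s$ involves the $B_a|_{V_2}$ only through their commutators, so $\cK_0$ is pulled back from $C'$. Consequently
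\[
\cQ_m\cong\C[x_1,x_2,x_3,x_4]\otimes\cQ'
\]
for a $\C[C']^{G_0}$-module $\cQ'$. Elements of $\C[Y]$ act as polynomials in $x$ with coefficients in $\C[C']^{G_0}$. For $h\in L$ we have
\[
\tr h(B)=m\,h(x)+\cdots,\qquad f_m=h_1(x)^m+\cdots,
\]
where the dots have lower degree in $x$. Looking at leading terms proves (i).

Put $g_i=\tr h_i(B)\in\mathfrak m$. Since $h_1,h_2$ is a regular sequence in $\C[x]$, the same leading term argument shows that $g_1$ is injective on $\cQ_m$, that the associated graded of $\cQ_m/g_1\cQ_m$ is $\C[x]/(h_1)\otimes\cQ'$, and that $g_2$ is injective on $\cQ_m/g_1\cQ_m$. Hence $H^0_{\mathfrak m}$ vanishes on $\cQ_m$ and on $\cQ_m/g_1\cQ_m$. It follows that $g_1$ is injective on $H^1_{\mathfrak m}(\cQ_m)$. This module is $\mathfrak m$-torsion, so it is zero.
\end{proof}

\begin{theorem}\label{thm:coh}
Let $\mathcal P\subset\HH(R)$ be the submodule of elements killed by a power of $\mathfrak m$. Then both restriction maps
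\[
\HH(N_n^+,\cK)\longleftarrow\mathcal P\longrightarrow\HH(N_n^-,\cK)
\]
are isomorphisms.
\end{theorem}

\begin{proof}
The module $\HH(R)$ is supported on $Y_s$, so transposition preserves $\mathcal P$. It is therefore enough to treat $U^+=U_0$. For $m\geq1$, consider the exact sequence
\[
\cdots\to\cQ_m\to\HH(U_m)\to\HH(U_{m-1})\xrightarrow{\ \partial\ }\cQ_m[1]\to\cdots.
\]
By Lemma~\ref{lem:cubic}, the rank of $h_1(B)$ is at most $m-1$ on $U_{m-1}\cap Z(s)$, so $f_m$ vanishes there. The cohomology sheaves of $\cK$ are coherent and supported on $Z(s)$. Hence a power of $f_m$ kills $\HH(U_{m-1})$, and Proposition~\ref{prop:depth}(i) gives $\partial=0$.

As $U_n=R$, we obtain a short exact sequence
\[
0\to\cQ\to\HH(R)\to\HH(U^+)\to0,
\]
where $\cQ$ is an iterated extension of $\cQ_1,\dots,\cQ_n$. By Proposition~\ref{prop:depth}(ii) we have $H^0_{\mathfrak m}(\cQ)=H^1_{\mathfrak m}(\cQ)=0$. Therefore $\mathcal P=H^0_{\mathfrak m}(\HH(R))$ maps isomorphically onto $H^0_{\mathfrak m}(\HH(U^+))$. Finally, $\mathfrak m$ vanishes on $U^+\cap Z(s)$ by Lemma~\ref{lem:cubic}, so the latter module is all of $\HH(U^+)$.
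\end{proof}

\begin{remark}
The submodule $\mathcal P$ is stable under $\prod_A\GL(W_A)$, so the isomorphism is equivariant for this group too. Composing with \eqref{eq:transp} lifts the symmetry of Theorem~\ref{thm:origami} at $p=0$ to the cohomology of $N_n^+$.
\end{remark}

\subsection{Example: $n=1$}
We end with the first non-trivial case. Here $G=\C^*$ and, up to a factor independent of $x$,
\[
\Psi=\prod_{A,\alpha}\frac{\vartheta(x\,t_c^{-1}w_{A,\alpha}^{-1})\,\vartheta(x\,t_d^{-1}w_{A,\alpha}^{-1})}{\vartheta(x\,w_{A,\alpha}^{-1})\,\vartheta(x^{-1}t_A^{-1}w_{A,\alpha})},\qquad\bar A=\{c,d\}.
\]
The poles $x=w_{A,\alpha}$ are the fixed points of $M_1^+$, and the poles $x=t_A^{-1}w_{A,\alpha}$ are those of $M_1^-$. Modulo $X_*$ there are two cells, a point and an interval. Theorem~\ref{thm:origami} reduces to the fact that the residues of an elliptic function sum to zero.

Suppose moreover that $r_{12}=1$ and that the other ranks vanish. Then $Y_s=\C^4$, and both $M_1^\pm$ map isomorphically onto the plane $x_3=x_4=0$. The module $\cQ_1$ is free of rank $8$ over $\C^4$, while $\HH(N_1^\pm,\cK)$ is free of rank $4$ over the plane. Theorem~\ref{thm:coh} gives
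\[
\HH(R)\cong\cO_{\C^4}^{\oplus8}\oplus\cO_{\C^2}^{\oplus4},
\]
and each of the two moduli spaces sees exactly the torsion summand.

\end{document}
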